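\documentclass[12pt]{article}
\usepackage{amsmath, amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\ts}{\otimes}
\newcommand{\bx}{\boxtimes}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\vphi}{\varphi}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\nn}[1]{\|#1\|}
\newcommand{\sss}[1]{\bigskip\noindent(#1)}
\newcommand{\Proof}{\smallskip{\it Proof.}\quad}
\newcommand{\qed}{\hfill$\square$}

\begin{document}

\title{\bf $C$-diagrams as twisted complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Hanamura's theorem that the $C$-diagrams in a quasi DG
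category form a triangulated category. A cobar construction turns $C$-diagrams
into twisted complexes, and the triangulation is then inherited from a derived
category. We show by an example that the original statement needs a correction,
and we prove it in two corrected forms. The first assumes a vanishing condition,
which holds for mixed motivic sheaves. The second needs no such condition and
allows a larger class of diagrams.
\end{abstract}

The purpose of this paper is to simplify the proof of the main theorem of
Hanamura's paper [Ha-3], on which his category of mixed motives over a base
variety rests.

Over a field, Hanamura built mixed motives from cycle complexes and their
partially defined composition [Ha-1]. Bondarko compared the result with
Voevodsky's category by means of twisted complexes [Bo-1]. Over a general base,
the cycle theory of [Ha-2] provides only maps
$$F(X,Y)\ts F(Y,Z)\overset{\tau}{\longleftarrow}F(X,Y,Z)
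\overset{\vphi}{\longrightarrow}F(X,Z),$$
with $\tau$ a quasi-isomorphism, and similar maps for longer sequences of
objects. Such a structure $\cC$ is called a {\it quasi DG category}. We write
$\psi$ for the product on cohomology induced by $\vphi\tau^{-1}$. The role of
complexes in $\cC$ is played by {\it $C$-diagrams}. A $C$-diagram has one term
$K^m$ in each position $m\in\ZZ$, almost all zero, and coherent elements of
$F(K^{m_1},\dots,K^{m_\mu})$ for $m_1<\dots<m_\mu$. Their homotopy category is
denoted by $Ho(\cC^\Delta)$. If the terms form an ordered list in which the
positions need not increase, we speak simply of a {\it diagram}. The definitions
are recalled in \S1.

\bigskip
{\bf Main Theorem.}\quad{\it Let $\cC$ be a quasi DG category with the
additional structure (iv), (v) of {\rm [Ha-3, (1.6)]}, the acyclicity axiom being
read as in (1.2) below.

(I) For objects $X,Y$ of $\cC$ and $m,n\in\ZZ$,
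$$\Hom_{Ho(\cC^\Delta)}(X[m],Y[n])=H^{n-m}F(X,Y),$$
and the composition of such morphisms is $\psi$.

(II) The homotopy category of all diagrams is triangulated, and its translation
takes $X[n]$ to $X[n+1]$. It is generated by its full additive subcategory
$Ho(\cC^\Delta)$. If
$$H^iF(X,Y)=0\quad\text{for all $i>0$ and all $X,Y$},\eqno(*)$$
then the inclusion is an equivalence, so $Ho(\cC^\Delta)$ is triangulated.

(III) There is a $\cC$, not satisfying $(*)$, for which $Ho(\cC^\Delta)$ admits no
triangulation.}
\bigskip

In [Ha-3] the category $Ho(\cC^\Delta)$ is asserted to be triangulated without
$(*)$. By (III) this is false; the example is a DG category which satisfies all
the axioms of that paper. The application to motives is unaffected, since $(*)$
holds there.

The idea of the proof is as follows. The complexes $F(X_0,\dots,X_n)$ form a DG
coalgebra with several objects: the maps $\vphi$ enter its differential and the
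maps $\tau$ give its coproduct. A diagram is a closed group-like element. It
therefore defines a twisted complex over the cobar construction $\Omega$, in
which composition is everywhere defined and associative. One filtration shows
that $\Omega$ has the cohomology of $F$. A second shows that Hanamura's function
complexes have the cohomology of the Hom complexes of twisted complexes. Thus
diagrams form a full subcategory of a derived category. It is closed under
extensions, because a cocycle between two diagrams is the same thing as a
diagram structure on their juxtaposition.

No axiom of a triangulated category has to be checked. We also dispense with the
complexes $\mathbb G(I,T|\Sigma)$, the $\sigma$-consistent prolongations and the
explicit identity morphisms of [Ha-3, \S\S2, 3]. The category we treat is the one
defined there, with the same function complexes $\BF(K,L)$ and the same
composition. We do not verify the quasi DG axioms for the higher complexes
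$\BF(K_1,\dots,K_n)$, which the proof does not need; an ordinary DG category
takes their place, see (3.5). From [Ha-3] we use definitions only.

Several ideas are borrowed. Twisted complexes are due to Bondal and Kapranov
[BK] and the cobar construction to Adams [Ad]; for the relation of twisted
complexes to bar complexes see [Te]. The structure $(F,\tau,\vphi)$ is a
many-object, non-unital form of Leinster's homotopy monoids [Le]. The closest
precedent for Proposition (2.2) is Shoikhet's bar-cobar theorem for graded
Leinster monoids over a field [Sh, \S3.4]. The signs in (1.3) and the filtration
by end points in (3.1) come from [Ha-3, \S2]. The reordering of extensions in
(3.3) is the standard argument from the theory of weight structures [Bo-2, \S4.3].

\setcounter{section}{-1}
\section{Basic notions.}

\sss{0.1} {\it Complexes.}\quad
As in [Ha-3], the tensor product of complexes has the differential
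$d(x\ts y)=(-1)^{\deg y}dx\ts y+x\ts dy$. In a DG category $ab$ means $a$ followed
by $b$, and the Leibniz rule has the same form. A tensor product of
quasi-isomorphisms between complexes of free abelian groups is a
quasi-isomorphism.

We use the following fact twice. Let $\Sigma$ be a non-empty finite set. Consider
a complex $\bigoplus_{S\subset\Sigma}C_S$ whose differential is the sum of
differentials on the $C_S$ and of maps $C_S\to C_{S\cup k}$, $k\notin S$, each of
which is bijective on cohomology. {\it Then this complex is acyclic.} Indeed, fix
$k$ and filter by $|S-\{k\}|$; the graded pieces are sums of cones of
quasi-isomorphisms.

\sss{0.2} {\it Paths.}\quad
A {\it path} is a sequence $\al=(E_0,\dots,E_n)$ of objects, called its vertices,
with $n\ge1$. Its interior is $\al^\circ=\{1,\dots,n-1\}$. For $k\in\al^\circ$ we
have the paths $\al_{\le k}$ and $\al_{\ge k}$, and the path $\al-k$ obtained by
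deleting $E_k$. A subset $S\subset\al^\circ$ {\it cuts} $\al$ into paths
$\al_1,\dots,\al_r$, where $r=|S|+1$, each beginning where the previous one ends.

\sss{0.3} {\it Triangulated categories.}\quad
For a small DG category $R$, the derived category $\bD(R)$ of contravariant DG
modules is triangulated, and short exact sequences of modules give distinguished
triangles. If a module $U$ has a finite filtration with representable quotients,
then $\Hom_{\bD(R)}(U,V[i])=H^i\Hom_R(U,V)$ for every $V$. See [Ke, \S\S3, 4].

For classes $\cU,\cV$ of objects of a triangulated category, $\cU*\cV$ is the
class of objects $Z$ for which there is a distinguished triangle
$U\to Z\to V\to U[1]$ with $U\in\cU$, $V\in\cV$. This operation is associative
[BBD, 1.3.10].

\section{Quasi DG categories and diagrams.}

\sss{1.1} {\it The axioms.}\quad
We list the parts of the definition of a quasi DG category $\cC$ that we need.
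The objects are assumed to form a set.

\smallskip
(Q1) For each path $\al$ of objects there is a complex $(F(\al),\partial)$ of free
abelian groups. For $k\in\al^\circ$ there are a quasi-isomorphism
$\tau_k:F(\al)\to F(\al_{\le k})\ts F(\al_{\ge k})$ and a map of complexes
$\vphi_k:F(\al)\to F(\al-k)$. Any two of these operations at distinct vertices
commute.

(Q2) There are cocycles $1_X\in F(X,X)^0$ whose classes are two-sided identities
for $\psi$ on $H^*F$.

(Q3) There is an object $O$ such that $F(\al)=0$ whenever $O$ is a vertex of
$\al$. For objects $X,Y$ there are an object $X\oplus Y$ and classes
$\iota\in H^0F(X,X\oplus Y)$, $\iota'\in H^0F(Y,X\oplus Y)$ such that the products
with $\iota,\iota'$ give an isomorphism
$H^*F(Z,X)\oplus H^*F(Z,Y)\to H^*F(Z,X\oplus Y)$ for every $Z$.
\smallskip

Condition (Q1) is part of [Ha-3, (1.2)]. Condition (Q2) follows from (iv): the
diagonal extension of a cocycle $u\in F(X,Y)$ is a cocycle $x\in F(X,X,Y)$ with
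$\tau x=1_X\ts u$ and $\vphi x=u$, and likewise on the other side. For (Q3), let
$s,t$ be the additivity maps of [Ha-3, (1.2)], whose sum is a quasi-isomorphism,
and take $\iota=s(1_X)$, $\iota'=t(1_Y)$. Since $s$ commutes with $\tau$ and
$\vphi$, we have $\psi(u\ts\iota)=s(u)$, and similarly for $t$.

\sss{1.2} {\it General position.}\quad
Let $S$ cut $\al$ into $\al_1,\dots,\al_r$. Let
$F(\al|S)\subset F(\al_1)\ts\dots\ts F(\al_r)$ be the image of $F(\al)$ under the
composite of the $\tau_k$, $k\in S$. We call its elements {\it proper}. A
{\it constraint} on $\al$ is a pair of proper tensors $c=c_1\ts\dots\ts c_s$ and
$c'=c'_1\ts\dots\ts c'_t$, with $s,t\ge0$, such that the path of $c$ ends at the
first vertex of $\al$ and the path of $c'$ begins at the last. For a finite set
$\Gamma$ of constraints put
$$F_\Gamma(\al|S)=\{x\in F(\al|S)\ :\ c\ts x\ts c'\text{ is proper for all }
(c,c')\in\Gamma\}.$$
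By (Q1), these groups are carried into one another by $\tau_k$ and $\vphi_k$ for
$k\notin S$.

\smallskip
(Q4) $F_\Gamma(\al|S)$ is a multigraded, quasi-isomorphic subcomplex of
$F(\al_1)\ts\dots\ts F(\al_r)$.

(Q5) If $\al^\circ\ne\emptyset$, the alternating sums of the $\tau_k$ give an exact
sequence
$$F_\Gamma(\al|\emptyset)\to\bigoplus_{|S|=1}F_\Gamma(\al|S)\to
\bigoplus_{|S|=2}F_\Gamma(\al|S)\to\dots\to F_\Gamma(\al|\al^\circ)\to0.$$

In the terms of [Ha-3, (1.6)(v)], $F_\Gamma(\al|S)$ is a distinguished subcomplex
by (DS-2), so (Q4) is a case of (DS-1). Condition (Q5) is the acyclicity axiom
[Ha-3, (1.6)(6)]. That axiom is displayed there without constraints, but it is
applied with constraints in the proof of [Ha-3, (2.6.2)], on which the
construction of $\BF(K,L)$ depends. We take it in the form in which it is
applied, and do not claim that this follows from the case $\Gamma=\emptyset$.
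Conditions (Q4) and (Q5) enter only in the proof of (3.1).

\sss{1.3} {\it The bar complexes.}\quad
A {\it placed object} is a pair $E=(X,m)$ consisting of an object of $\cC$ and an
integer $p(E)=m$, its {\it position}. For a path $\al=(E_0,\dots,E_n)$ of placed
objects put
$$\ga(\al)=p(E_n)-p(E_0)-n.$$
Then $\ga(\al)=\ga(\al_{\le k})+\ga(\al_{\ge k})$ and $\ga(\al-k)=\ga(\al)+1$. Let
$B(\al)$ be the group $F(\al)$ with the new degree $\nn x=|x|+\ga(\al)$, where
$|x|$ is the degree in $F(\al)$. If $\tau_kx=\sum x'\ts x''$, put
$$\delta_kx=(-1)^{|x|+\ga(\al_{\le k})}\vphi_kx,\qquad
\Delta_kx=\sum(-1)^{\nn{x'}\,\ga(\al_{\ge k})}x'\ts x''.$$
Let $\delta=\partial+\sum_k\delta_k$ and $\Delta=\sum_k\Delta_k$, where $k$ runs
over $\al^\circ$. These maps have degree $1$ and $0$. On tensor products of the
$B(\al)$, the map $\delta$ acts by the rule (0.1) for the degree $\nn\cdot$.

\medskip
(1.3.1) {\bf Lemma.}\quad{\it One has $\delta\delta=0$,
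$(\Delta\ts1)\Delta=(1\ts\Delta)\Delta$ and $\Delta\delta=\delta\Delta$.}

\Proof The sign $(-1)^{|x|}$ makes $\delta_k$ anticommute with $\partial$. For
$k<l$, deleting $k$ raises $\ga(\al_{\le l})$ by one, while deleting $l$ does not
change $\ga(\al_{\le k})$. So $\delta_k$ and $\delta_l$ anticommute, and
$\delta\delta=0$.

Let $\epsilon:F(\al_1)\ts\dots\ts F(\al_r)\to B(\al_1)\ts\dots\ts B(\al_r)$
multiply $x_1\ts\dots\ts x_r$ by the sign with exponent
$\sum_{i<j}\nn{x_i}\ga(\al_j)$. Applying $\partial$ to $x_i$ changes this exponent
by $\sum_{j>i}\ga(\al_j)$, which is the discrepancy between the two sign rules.
Also $\nn\cdot$ and $\ga$ are additive under cutting. Therefore
$$\partial\epsilon=\epsilon\partial,\qquad\Delta_k\epsilon=\epsilon\tau_k.
\eqno(1.3.a)$$
Hence the $\Delta_k$ commute with $\partial$ and with one another.

It remains to compare $\Delta_k\delta_l$ with $\delta_l\Delta_k$ for $l\ne k$. Put
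$\ga'=\ga(\al_{\le k})$, $\ga''=\ga(\al_{\ge k})$ and $g=\ga(\al_{\le l})$. For
$l<k$, the term $\vphi_lx'\ts x''$ occurs in the two expressions with exponents
$$|x|+g+(\nn{x'}+1)\ga''\quad\text{and}\quad\nn{x'}\ga''+\nn{x''}+|x'|+g.$$
For $l>k$, the term $x'\ts\vphi_lx''$ occurs with exponents
$$|x|+g+\nn{x'}(\ga''+1)\quad\text{and}\quad\nn{x'}\ga''+|x''|+g-\ga'.$$
In each case the two agree modulo $2$. \qed

\sss{1.4} {\it Diagrams.}\quad
Let $K$ be a finite totally ordered family of placed objects. Each subset $M$ of
$K$ with $|M|\ge2$ is a path. Put $B_K=\bigoplus_MB(M)$, and denote the components
of $x\in B_K$ by $x(M)$. Put $x\bx y=\sum x(M)\ts y(N)$, summed over the pairs
with $\max M=\min N$.

\medskip
{\bf Definition.}\quad A {\it diagram} is such a family $K$ together with an
element $f_K\in B_K$ satisfying
$$\nn{f_K}=0,\qquad\delta f_K=0,\qquad\Delta f_K=f_K\bx f_K.$$
It is a {\it $C$-diagram} if the positions of its vertices strictly increase.
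\medskip

The last equation says that $\tau_kf_K(M)=f_K(M_{\le k})\ts f_K(M_{\ge k})$. So
$C$-diagrams are those of [Ha-3, (2.4.1)], with $O$ put in the unoccupied
positions. Lowering all positions by $n$ and keeping $f_K$ gives a diagram
$K[n]$. The diagram with the single vertex $(X,-n)$ is $X[n]$.

\sss{1.5} {\it Morphisms.}\quad
For diagrams $K,L$, let $K\sqcup L$ be the ordered family in which $K$ precedes
$L$. Let $P(K,L)$ consist of the $u\in B_{K\sqcup L}$ which are supported on
subsets meeting both $K$ and $L$, and which satisfy
$$\Delta u=f_K\bx u+u\bx f_L.\eqno(1.5.a)$$
By (1.3.1) this is a complex under $\delta$. We write the components of $u$ as
$u(M;N)$, with $M\subset K$ and $N\subset L$. Directly from the definitions:
$$\text{\it if $u\in P(K,L)^0$ is a cocycle, then $(K\sqcup L,\ f_K+u+f_L)$ is a
diagram.}\eqno(1.5.b)$$

The {\it function complex} is $\BF(K,L)=P(K[1],L)$, and the morphisms from $K$ to
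$L$ in the homotopy category are the elements of $H^0\BF(K,L)$. For $C$-diagrams
this is the complex of [Ha-3, (2.6.3), (3.2)], signs included; there (1.5.a) is
called $\sigma$-consistency.

Let $u\in\BF(K,L)^0$ and $v\in\BF(L,J)^0$ be cocycles. As $\ga$ involves only
differences of positions, both may be viewed in $B_{K[2]\sqcup L[1]\sqcup J}$. A
{\it link} between $u$ and $v$ is an element $W$ of degree $0$ of this group,
supported on subsets meeting all three parts, such that
$$\Delta W=f_K\bx W+u\bx v+W\bx f_J\eqno(1.5.c)$$
and such that $\delta W$ vanishes on all subsets meeting $L[1]$. The
{\it composite} of the classes of $u$ and $v$ is the class of $\Pi W$, where
$$(\Pi W)(M;R)=\sum_{j\in L}(-1)^{p(j)}\vphi_jW(M;\{j\};R)$$
and $p(j)$ is the position of $j$ in $L$.

This is the composition of [Ha-3]. In the notation of (3.3) and (3.4) there,
$(u\ts v,W,0)$ is a cocycle of $\BF(K,L,J)$, which $\tau$ sends to $u\ts v$ and
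$\vphi$ sends to $\Pi W$. The conditions of proper intersection imposed there on
$u$, $W$ and $u\ts v$ are automatic, since by (1.5.a) and (1.5.c) the tensors
concerned arise by cutting components of $u$, $v$ and $W$. We do not assume that
links exist or that these rules define a category. Both are proved in \S3.

\section{The cobar category and twisted complexes.}

In this section only (Q1)--(Q3) are used.

\sss{2.1} {\it The category $\Omega$.}\quad
For placed objects $E,E'$ put
$$\Omega(E,E')=\bigoplus_{\al,\,S}B(\al_1)\ts\dots\ts B(\al_r),$$
where $\al$ runs over all paths of placed objects from $E$ to $E'$, and
$S\subset\al^\circ$ cuts $\al$ into $\al_1,\dots,\al_r$. We write tensors as words
$[x_1]\cdots[x_r]$, set $\deg[x]=\nn x+1$, and multiply words by concatenation.
Let $d$ be the derivation given by
$$d[x]=[\delta x]+\sum(-1)^{\nn{x''}}[x'][x''],\qquad
\text{where }\Delta x=\sum x'\ts x''.\eqno(2.1.a)$$
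In $dd[x]$ the words of length one, two and three cancel, by $\delta\delta=0$, by
$\Delta\delta=\delta\Delta$ and by coassociativity respectively. So $\Omega$ is a
DG category without identities.

\sss{2.2} {\bf Proposition.}\quad{\it Let $E=(X,m)$, $E'=(Y,n)$, $E''=(Z,l)$.

(1) The map $x\mapsto[x]$ induces isomorphisms
$H^{i+m-n}F(X,Y)\to H^i\Omega(E,E')$.

(2) For classes $u\in H^*F(X,Y)$ and $v\in H^*F(Y,Z)$, one has in
$H^*\Omega(E,E'')$}
$$[u][v]=(-1)^{(l-n)\deg[u]}\,[\psi(u\ts v)].$$

\Proof (1) Filter $\Omega(E,E')$ by the number of vertices of $\al$. This is an
increasing, exhaustive filtration, and its first step is $F(X,Y)$ with shifted
degree. The maps $\delta_k$ vanish on the later graded pieces. Each of these is
therefore a direct sum, over paths $\al$ with $\al^\circ\neq\emptyset$, of
complexes indexed by the subsets $S\subset\al^\circ$. By (Q1) and (1.3.a), the map
from the term $S$ to the term $S\cup k$ is bijective on cohomology. So these
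pieces are acyclic by (0.1).

(2) Represent $u,v$ by cocycles, and choose a cocycle $x\in F(X,Y,Z)$ with
$\tau x$ cohomologous to $u\ts v$. Put $\ga''=l-n-1$. By (1.3.a) and (2.1.a),
$$d[x]=(-1)^{\nn u+|v|}[\vphi x]+(-1)^{\nn v+\nn u\ga''}[u][v]
+\text{a coboundary}.$$
Hence $[u][v]$ is cohomologous to $(-1)^{(\nn u+1)(\ga''+1)}[\vphi x]$. \qed

\medskip
In particular, by (Q2), the cocycle $e_E=[1_X]\in\Omega(E,E)^0$ is a two-sided
identity on cohomology.

\sss{2.3} {\it Twisted complexes.}\quad
A {\it twisted complex} is a finite ordered family $K=(K_a)$ of placed objects,
with a strictly upper triangular matrix $q_K$ of elements of $\Omega(K_a,K_b)^1$
such that $dq_K=q_Kq_K$. The groups of matrices
$T(K,L)=\bigoplus_{a,b}\Omega(K_a,L_b)$, with the differential
$$Dz=dz-z\,q_L+(-1)^{\deg z}q_K\,z$$
and matrix multiplication, form a DG category without identities.

For $x\in B_K$, let $[x]$ be the matrix whose $(a,b)$ entry is the sum of the
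$[x(M)]$ with $\min M=a$ and $\max M=b$. Formula (2.1.a) holds for these
matrices, with $\bx$ in place of $\ts$. If $K$ is a diagram, it gives
$d[f_K]=[f_K][f_K]$. {\it So a diagram defines a twisted complex, with
$q_K=[f_K]$.} For $u\in P(K,L)$ it gives
$d[u]=[\delta u]+(-1)^{\nn u}q_K[u]+[u]q_L$, that is,
$$D[u]=[\delta u].\eqno(2.3.a)$$

Let $\Omega^+$ be obtained from $\Omega$ by adjoining an identity to each object,
and put $\bD=\bD(\Omega^+)$. A twisted complex $K$ gives an $\Omega^+$-module
$\wh K$, with $\wh K(E)=T(E,K)$. Its final segments give a filtration of $\wh K$
with quotients $\wh{K_a}$.

\sss{2.4} {\bf Proposition.}\quad{\it Right multiplication gives isomorphisms}
$$H^iT(K,L)\to\Hom_\bD(\wh K,\wh L[i]).$$

\Proof Define $\wh K^+\supset\wh K$ in the same way, allowing entries in
$\Omega^+$. It has a finite filtration with representable quotients. By (0.3) and
Yoneda's lemma, $\Hom_\bD(\wh K^+,\wh L[i])=H^iT(K,L)$, and the map in question is
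restriction to $\wh K$. The quotient $\wh K^+/\wh K$ is a finite sum of modules
$\ZZ_E=\wh E^+/\wh E$. In view of the filtration of $\wh L$, it suffices to prove
that $\Hom_\bD(\ZZ_E,\wh{E'}[i])=0$ for all placed objects $E,E'$ and all $i$.

Right multiplication by $e_E$ is a map $\wh E^+\to\wh E$ whose restriction to
$\wh E$ is a quasi-isomorphism. So the triangle $\wh E\to\wh E^+\to\ZZ_E$ splits,
and our group embeds in $\Hom_\bD(\wh E^+,\wh{E'}[i])=H^i\Omega(E,E')$. A class
$z$ in the image restricts to zero on $\wh E$, so $e_Ez=0$. But $e_Ez=z$. \qed

\sss{2.5} {\it The triangulated category $\cT$.}\quad
Let $\cA_m$ be the class of objects of $\bD$ isomorphic to $\wh E$ for some $E$ of
position $m$. By (2.2) and (Q3), it contains $0$ and is closed under direct sums;
the required quasi-isomorphism is right multiplication by $[\iota]$ and
$[\iota']$. By (2.2) and (Q2), right multiplication by
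$[1_X]\in\Omega((X,m-1),(X,m))^1$ gives an isomorphism
$$\wh{(X,m-1)}\cong\wh{(X,m)}[1].\eqno(2.5.a)$$
Let $\cT$ be the union of the classes $\cA_{m_r}*\dots*\cA_{m_1}$. It is closed
under translations and extensions. Hence it is a full triangulated subcategory of
$\bD$, generated by $\cA_0$. If the vertices of $K$ have positions
$m_1,\dots,m_r$, in this order, then $\wh K\in\cA_{m_r}*\dots*\cA_{m_1}$.

\section{The category $Ho(\cC^\Delta)$.}

We first compare the morphisms of (1.5) with those of twisted complexes, and
then their compositions.

\sss{3.1} {\bf Proposition.}\quad{\it For diagrams $K$ and $L$, the map
$u\mapsto[u]$ induces isomorphisms $H^{i}P(K,L)\to H^{i+1}T(K,L)$.}

\Proof The map commutes with the differentials by (2.3.a). Number the vertices
of $K\sqcup L$ consecutively. Below, $\al$ denotes a subset with first vertex
$a\in K$ and last vertex $b\in L$. We call $b-a$ its {\it width}.

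Let $\Gamma(a,b)$ be the finite set of pairs
$$\bigl(f_K(M_1)\ts\dots\ts f_K(M_s),\ f_L(N_1)\ts\dots\ts f_L(N_t)\bigr),
\qquad s,t\ge0,$$
where the $M_i$ arise by cutting a path in $K$ that ends at $a$, and the $N_j$ by
cutting a path in $L$ that begins at $b$. These tensors are obtained by cutting
components of $f_K$ and $f_L$, so they are proper. Write
$F'(\al|S)=F_{\Gamma(a,b)}(\al|S)$ and $F'(\al)=F'(\al|\emptyset)$, and put
$$\Lambda(\al)=\{x\in F'(\al):\tau_kx=0\text{ for all }k\in\al^\circ\}.$$

{\it Step 1.} If $\al=\{a,b\}$, then $\Lambda(\al)\subset F(\al)$ is a
quasi-isomorphism by (Q4). If $|\al|\ge3$, then $(\Lambda(\al),\partial)$ is
acyclic. Indeed, by (Q5) it is quasi-isomorphic to the total complex of the
sequence in (Q5). The maps $\tau_k$ in that sequence are quasi-isomorphisms by
(Q1) and (Q4), so (0.1) applies.

\smallskip
{\it Step 2.} Equation (1.5.a) says that $\Delta_ku(\al)=y_k$ for all $\al$ and
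$k\in\al^\circ$, where
$$y_k=\begin{cases}f_K(\al_{\le k})\ts u(\al_{\ge k})&\text{if }k\in K,\\
u(\al_{\le k})\ts f_L(\al_{\ge k})&\text{if }k\in L.\end{cases}$$
Let $u$ be a homogeneous solution and $(c,c')\in\Gamma(a,b)$. Iterating the
equations shows that $c\ts u(\al)\ts c'$ is obtained, up to sign, by cutting a
component of $u$. Thus $u(\al)\in F'(\al)$.

Conversely, suppose that elements $u(\al)\in F'(\al)$ of a fixed degree $\nn\cdot$
are given for all $\al$ of width $<w$, and satisfy their equations. We claim that
they extend to an element of $P(K,L)$. Let $\al$ have width $w$. If
$\al^\circ=\emptyset$ there is no equation to solve. Otherwise the $y_k$ involve
only smaller widths, so they are already defined.

We have $y_k\in F'(\al|\{k\})$. For if $k\in K$ and $(c,c')\in\Gamma(a,b)$, then
$(c\ts f_K(\al_{\le k}),c')\in\Gamma(k,b)$; the case $k\in L$ is symmetric. We
also have $\Delta_ly_k=\Delta_ky_l$ for $k\neq l$. Indeed, both sides are the
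tensor on the three pieces of $\al$ which has $u$ on the piece passing from $K$
to $L$, and $f_K$ or $f_L$ on the other two. By (1.3.a) and the multigrading in
(Q4), the sequence (Q5) stays exact with $\Delta_k$ in place of $\tau_k$. Hence
there is $u(\al)\in F'(\al)$ with $\Delta_ku(\al)=y_k$ for all $k$. The claim
follows by induction on $w$.

\smallskip
{\it Step 3.} Let $P^w\subset P(K,L)$ consist of the $u$ that vanish on all $\al$
of width $<w$. Let $T^w=\bigoplus_{b-a\ge w}\Omega(K_a,L_b)$. These are finite
filtrations by subcomplexes, and $u\mapsto[u]$ respects them. By Step 2,
$P^w/P^{w+1}$ is the sum of the $\Lambda(\al)$ with $\al$ of width $w$, and its
differential is $\delta$. Consider the maps
$$\bigoplus_{b-a=w}\Lambda(\{a,b\})\ \hookrightarrow\ P^w/P^{w+1}\ \to\
T^w/T^{w+1}=\bigoplus_{b-a=w}\bigl(\Omega(K_a,L_b),d\bigr).$$
Filtering by $|\al|$ and using Step 1, we see that the first map has acyclic
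cokernel. The composite is bijective on cohomology by Step 1 and (2.2). Hence so
is the second map, and the proposition follows. \qed

\sss{3.2} {\it Composition.}\quad
For a non-empty subset $N$ of a diagram put $e(N)=p(\max N)-|N|+1$. For
$u\in\BF(K,L)\subset B_{K[1]\sqcup L}$ define $\wt u\in B_{K\sqcup L}$ by
$$\wt u(M;N)=(-1)^{e(N)}u(M;N).$$

{\bf Proposition.}\quad{\it (1) The map $u\mapsto\wt u$ is a bijection
$\BF(K,L)\to P(K,L)$ of degree $-1$ which commutes with $\delta$. Hence
$u\mapsto[\wt u]$ is a quasi-isomorphism $\BF(K,L)\to T(K,L)$.

(2) Let $u\in\BF(K,L)^0$ be a cocycle. Every class in $H^0\BF(L,J)$ has a
representative $v$ for which there is a link between $u$ and $v$.

(3) For any link $W$ between $u$ and $v$, the element $\Pi W$ is a cocycle of
$\BF(K,J)^0$, and $[\wt{\Pi W}]$ is cohomologous to $[\wt u][\wt v]$ in $T(K,J)$.}

\Proof (1) Passing from $K[1]\sqcup L$ to $K\sqcup L$ lowers $\ga$ by one on the
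paths from $K$ to $L$, and leaves it unchanged on the others. So $\delta_k$
changes sign exactly when $k\in L$, and this is compensated by
$e(N-k)=e(N)+1$. In (1.5.a), the equations at $k\in K$ are unchanged. Those at
$k\in L$ acquire the sign with exponent $\ga(N_{\ge k})$, and this is compensated
by $e(N)-e(N_{\le k})=\ga(N_{\ge k})$. The last assertion follows from (3.1).

\smallskip
(2) By (1.5.b), $C=(K[2]\sqcup L[1],\ f_K+u+f_L)$ is a diagram. Extension by zero
and restriction give the upper row of a commutative diagram
$$\begin{array}{ccccc}
P(K[2],J)&\hookrightarrow&P(C,J)&\to&P(L[1],J)\\
\downarrow&&\downarrow&&\downarrow\\
T(K[2],J)&\hookrightarrow&T(C,J)&\twoheadrightarrow&T(L[1],J).
\end{array}$$
The upper composite is zero and the lower row is exact. By (3.1), the map
$P(C,J)/P(K[2],J)\to P(L[1],J)=\BF(L,J)$ is a quasi-isomorphism. So the given
class is represented by the restriction $v$ of an element $x\in P(C,J)^0$ with
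$\delta x\in P(K[2],J)$. The part of $x$ supported on subsets meeting all three
parts is a link between $u$ and $v$.

\smallskip
(3) Define $\wt W\in B_{K\sqcup L\sqcup J}$ by
$\wt W(M;N;R)=(-1)^{|N|}W(M;N;R)$; then $\nn{\wt W}=-2$. The passage from
$K[2]\sqcup L[1]\sqcup J$ to $K\sqcup L\sqcup J$ lowers $\ga(\al_{\le k})$ by $0$,
$1$ or $2$, according as $k$ lies in $K$, $L$ or $J$. Therefore
$(\delta\wt W)(M;N;R)=(-1)^{|N|}(\delta W)(M;N;R)$, which is zero unless
$N=\emptyset$. For $\al=(M;\{j\};R)$, the sign of $\vphi_jW(\al)$ in $\delta W$
has the exponent
$$|W(\al)|+\ga(\al_{\le j})=-\ga(\al_{\ge j})=p(j)-e(R),$$
with $\ga$ taken before the passage. Hence $\delta\wt W=\wt{\Pi W}$.

Equation (1.5.c) says that $\tau_kW$ has the form $f_K\ts W$, $u\ts v$ or
$W\ts f_J$, according as $k$ lies in $K$, $L$ or $J$. After the passage the first
factors have degree $0$, $-1$ and $-2$. So $\Delta_k$ carries a sign only for
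$k\in L$. For $\al=(M;N;R)$ its exponent is
$$\ga(\al_{\ge k})=e(R)-p(k)-|N_{\ge k}|\equiv|N|+e(N_{\le k})+e(R)\pmod2.$$
Hence
$$\Delta\wt W=f_K\bx\wt W+\wt u\bx\wt v+\wt W\bx f_J.$$
Applying $\delta$ shows that $\delta\wt W$ is a cocycle of $P(K,J)$, so $\Pi W$ is
a cocycle of $\BF(K,J)$ by (1). Finally (2.1.a) gives
$d[\wt W]=[\delta\wt W]+q_K[\wt W]-[\wt u][\wt v]+[\wt W]q_J$, that is,
$D[\wt W]=[\wt{\Pi W}]-[\wt u][\wt v]$. \qed

\sss{3.3} {\bf Proof of the Main Theorem, (I) and (II).}\quad
By (3.2) and (2.4), $u\mapsto[\wt u]$ gives bijections
$H^0\BF(K,L)\to\Hom_\bD(\wh K,\wh L)$, under which the rule of (1.5) becomes
composition in $\bD$. So that rule is well defined, the diagrams form a category,
and $K\mapsto\wh K$ is a fully faithful functor from this category to $\cT$.

By definition $H^0\BF(X[m],Y[n])$ is the group $H^{n-m}F(X,Y)$. We normalize the
identification to be $u\mapsto\wt u=(-1)^nu$. Since $\deg[\wt u]=0$, (2.2)(2)
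shows that composition is $\psi$. This proves (I).

Let $K,L$ be diagrams, and let $\wh L\to Z\to\wh K\to\wh L[1]$ be a distinguished
triangle in $\bD$. By (2.4) and (3.1), the last map is right multiplication by
$[u]$ for a cocycle $u\in P(K,L)^0$. Let $C$ be the diagram (1.5.b). Since
$$q_C=\begin{pmatrix}q_K&[u]\\0&q_L\end{pmatrix},$$
there is an exact sequence $0\to\wh L\to\wh C\to\wh K\to0$ with connecting
morphism $\pm[u]$. Thus $Z\cong\wh C$. By induction on $r$ we obtain:
\begin{quote}\it
The objects of $\cA_{m_r}*\dots*\cA_{m_1}$ are, up to isomorphism, the $\wh K$ for
the diagrams $K$ with positions $m_1,\dots,m_r$.
\end{quote}
So the homotopy category of all diagrams is equivalent to $\cT$, and is thereby
triangulated. It is generated by the objects $X[0]$, and by (2.5.a) its
translation takes $X[n]$ to $X[n+1]$. The $C$-diagrams correspond to the union of
the classes $\cA_b*\cA_{b-1}*\dots*\cA_a$. These classes grow with the interval
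$[a,b]$ and are closed under direct sums, so $Ho(\cC^\Delta)$ is additive.

Now assume $(*)$. For $n\le m$ we have, by (2.4) and (2.2),
$$\Hom_\bD\bigl(\wh{(X,m)},\wh{(Y,n)}[1]\bigr)=H^{1+m-n}F(X,Y)=0.$$
So every extension in $\cA_n*\cA_m$ splits. Hence
$\cA_n*\cA_m\subset\cA_m*\cA_n$ for $n<m$, and $\cA_m*\cA_m\subset\cA_m$. By
exchanging and merging adjacent factors, we find that any class
$\cA_{m_r}*\dots*\cA_{m_1}$ is contained in one whose indices strictly decrease
from left to right. So every object of $\cT$ comes from a $C$-diagram. This proves
(II). \qed

\sss{3.4} {\bf Proof of the Main Theorem, (III).}\quad
Let $\cC$ be the additive DG category with objects $X^r\oplus Y^s$, zero
differential, and
$$F(X,X)=F(Y,Y)=\ZZ,\quad F(Y,X)=0,\quad F(X,Y)=\ZZ\eta,\quad|\eta|=1.$$
Its complexes are free and bounded. It is a quasi DG category with the structure
(iv), (v), as in [Ha-3, (1.8)]: the $F(\al)$ are tensor products and the $\tau_k$
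are identities. Every tensor is proper, so constraints impose nothing, and (Q4)
and (Q5) hold. We show that $\eta:X\to Y[1]$ is a monomorphism in
$Ho(\cC^\Delta)$.

We work in $\cT$ and omit the hats. Let $\cU$ and $\cV$ be the triangulated
subcategories generated by $X$ and by $Y$. Then $\Hom(\cV,\cU)=0$. For $U\in\cU$,
composition with $\eta$ is a bijection $\Hom(U,X)\to\Hom(U,Y[1])$. This holds for
$U=X[i]$ by (I), and in general by the five lemma.

A $C$-diagram with positions $\ge m$ is isomorphic to $U\oplus V$, where
$U\in\cU$ and $V$ is an iterated extension of objects $Y[-n]$ with $n\ge m$. To
see this, use descending induction on $m$. The term in position $m$ is attached
by a map $(X^r\oplus Y^s)[-m]\to(U'\oplus V')[1]$, where $U'\in\cU$ and $V'$
involves only $n>m$. This map is diagonal, because $\Hom(\cV,\cU)=0$ and
$\Hom(X[-m],Y[1-n])=H^{1+m-n}F(X,Y)=0$ for $n>m$.

Now $\Hom(U\oplus V,X)=\Hom(U,X)$ is mapped injectively to
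$\Hom(U\oplus V,Y[1])$. So $\eta$ is a monomorphism in $Ho(\cC^\Delta)$. It has no
retraction, since $\Hom(Y[1],X)=0$ and $X\ne0$. But in a triangulated category
every monomorphism splits, whatever the translation functor. \qed

\medskip
The cone in [Ha-3, (3.15)] is built only from the components $u(M;N)$ with
$p(\max M)\le p(\min N)$. The single component of $\eta$ goes from position $0$ to
position $-1$, and is lost in that construction.

\sss{3.5} {\it Remark. A DG model.}\quad
Under $(*)$, the category $Ho(\cC^\Delta)$ comes from an ordinary DG category
which meets the conventions of [Ha-3] on freeness and boundedness. Let $R$ be the
DG category of semi-free resolutions of the modules $\wh{(X,0)}$. By $(*)$, its
canonical truncation $R_{\le0}\to R$ is a quasi-equivalence. Adjoining free
generators, first for the cohomology classes and then repeatedly to kill cycles,
gives a quasi-equivalence $R'\to R_{\le0}$ with $R'$ free and concentrated in
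degrees $\le0$. The one-sided twisted complexes over $R'$ in the sense of [BK]
form an additive DG category whose complexes are free and bounded above, and
whose homotopy category is equivalent to $\cT$. Choose such a twisted complex
for each $C$-diagram, isomorphic to it in $\cT$. Then the $C$-diagrams and their
formal finite sums form a DG category, in particular a quasi DG category, with
homotopy category equivalent to $Ho(\cC^\Delta)$.

\section{Motives over a variety.}

\sss{4.1} Let $S$ be a quasi-projective variety over a field, and let $Symb(S)$
be the quasi DG category of symbols of [Ha-2]. Its objects are formal sums of
pairs $(X/S,r)$, where $X$ is a smooth variety projective over $S$ and $r\in\ZZ$.
As in [Ha-3, (1.9)], we take its axioms, read as in (1.2), as geometric input,
together with the formula
$$H^{-n}F((X/S,r),(Y/S,s))=\CH_{\dim Y-s+r}(X\times_SY,n).$$
The right side vanishes for $n<0$, so $(*)$ holds. The Main Theorem gives the
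following statement, as in [Ha-3, \S4].

\sss{4.2} {\bf Theorem.}\quad{\it The category $\cD(S)=Ho(Symb(S)^\Delta)$ is
triangulated. One has
$$\Hom_{\cD(S)}((X/S,r),(Y/S,s)[-n])=\CH_{\dim Y-s+r}(X\times_SY,n),$$
and the composition of such morphisms is the product $\psi$ of higher Chow
groups.}
\medskip

The category $\cT$ of (2.5), which is equivalent to $\cD(S)$, has these
properties by \S2 alone. So if $\cT$ is taken as the definition of mixed motives
over $S$, the general position axioms (Q4) and (Q5) are not needed.

\bigskip
{\bf References.}
\smallskip

[Ad] Adams, J. F.: On the cobar construction, Proc. Nat. Acad. Sci. USA 42
(1956), 409--412.

[BBD] Beilinson, A., Bernstein, J. and Deligne, P.: Faisceaux pervers,
Ast\'erisque 100 (1982).

[BK] Bondal, A. I. and Kapranov, M. M.: Enhanced triangulated categories,
Math. USSR-Sb. 70 (1991), 93--107.

[Bo-1] Bondarko, M. V.: Differential graded motives: weight complex, weight
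filtrations and spectral sequences for realizations; Voevodsky versus Hanamura,
J. Inst. Math. Jussieu 8 (2009), 39--97.

[Bo-2] --- : Weight structures vs. $t$-structures; weight filtrations, spectral
sequences, and complexes (for motives and in general), J. K-Theory 6 (2010),
387--504.

[Ha-1] Hanamura, M.: Mixed motives and algebraic cycles II, Invent. Math. 158
(2004), 105--179.

[Ha-2] --- : Cycle theory of relative correspondences, arXiv:1401.0141.

[Ha-3] --- : Quasi DG categories and mixed motivic sheaves, arXiv:1401.0144.

[Ke] Keller, B.: Deriving DG categories, Ann. Sci. \'Ecole Norm. Sup. 27 (1994),
63--102.

[Le] Leinster, T.: Homotopy algebras for operads, arXiv:math/0002180.

[Sh] Shoikhet, B.: Graded Leinster monoids and generalized Deligne conjecture
for 1-monoidal abelian categories, arXiv:1504.02552.

[Te] Terasoma, T.: DG-categories and simplicial bar complexes, Moscow Math. J.
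10 (2010), 231--267.

\end{document}
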